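\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\bsh}{\beta_{\mathrm{sh}}}
\newcommand{\bop}{\beta_{\mathrm{opt}}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The optimal mass threshold in high dimension for an isoperimetric problem with a nonlocal singular term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize, at fixed volume, the perimeter minus a multiple of a nonlocal perimeter whose kernel is bounded by $|x|^{-n-s}$. Mellet and Wu proved that the minimizer is a ball if $n\leq 7$ and the mass is small. We extend this to all dimensions, with a constant that is asymptotically optimal as $n\to\infty$. For the fractional perimeter, every $s\in(0,1)$ and all $n\geq n_0(s)$, we then determine exactly the mass at which the ball stops being the minimizer. At this mass the set does not split, but opens a concentric cavity. Minimizers continue to exist, and are all spherical shells, until the mass has grown by a factor of at least $e^{n/\log n}$. In the same dimensions we identify the best threshold valid for all kernels, and the best constant in the comparison between the fractional and classical isoperimetric deficits.
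\end{abstract}

\section{Introduction}
\subsection{Setting of the problem}
Let $n\geq2$, $s\in(0,1)$, $\alpha>0$, and let $K$ be a radial kernel with
\begin{equation}\label{eq:K}
0\leq K(x)\leq |x|^{-n-s}.
\end{equation}
Following Mellet and Wu \cite{MW}, we consider the energy
$$
\J_\alpha(E)=P(E)-\alpha s(1-s)P_K(E),\qquad P_K(E)=2\int_E\int_{E^c}K(x-y)\,dx\,dy,
$$
where $P$ is the classical perimeter, and the problem
\begin{equation}\label{eq:min}
\inf\{\J_\alpha(E)\,;\,|E|=m\}.
\end{equation}
When $K(x)=|x|^{-n-s}$ we write $P_s$ and $\F_{s,\alpha}$ instead of $P_K$ and $\J_\alpha$. We measure the strength of the nonlocal term by
\begin{equation}\label{eq:beta}
\beta=\frac{\alpha\, m^{\frac{1-s}{n}}}{\bar\gamma},\qquad \bar\gamma=\frac{P(B_1)|B_1|^{\frac{1-s}{n}}}{s(1-s)P_s(B_1)}.
\end{equation}
Thus $\beta$ is the ratio of the two terms of $\F_{s,\alpha}$ on the ball of volume $m$.

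For non-increasing $K$ and small $\beta$, Theorems 2.1 and 2.2 of \cite{MW} show that \eqref{eq:min} has a minimizer, which is a ball if $n\leq7$. For $\F_{s,\alpha}$, Theorem 2.4 of \cite{MW} states that the ball is a global minimizer exactly when $\alpha m^{\frac{1-s}{n}}\leq\gamma_1^*$, and that it remains a local minimizer up to a larger, explicit value $\gamma_2^*$. The number $\gamma_1^*$ is not determined there. Comparison with two distant balls gives
\begin{equation}\label{eq:two}
\frac{\gamma_1^*}{\bar\gamma}\leq\frac{2^{1/n}-1}{2^{s/n}-1},
\end{equation}
and the right hand side tends to $1/s$ as $n\to\infty$.

We compute $\gamma_1^*$ when $n$ is large and find the minimizers on a long interval of masses above the threshold (Theorem \ref{thm:main}). In particular $\gamma_1^*/\bar\gamma\to1$, so \eqref{eq:two} is far from an equality. We also obtain the optimal form of \cite[Theorem 2.2]{MW} for general kernels in these dimensions (Theorem \ref{thm:K}).

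\subsection{Motivation and related results}
The functional $\J_\alpha$ is derived in \cite{MW} from a model of cell motility. The kernel in that model depends on a small parameter, which is the reason for seeking results that are uniform in $K$. It is also a relative of Gamow's liquid drop model. There the comparison with two balls is now known to give the exact threshold in several cases, and no minimizer exists above it. This is due to Chodosh and Gianocca \cite{CG} for the Coulomb kernel in $\R^3$, to Deng and Luo \cite{DL} for Riesz kernels in $\R^3$, and to Luo and Wei \cite{LW} for the kernel $|x|^{-1}$ in $\R^2$. Our results show that $\F_{s,\alpha}$ behaves differently in high dimension.

Let $E^*$ be the ball centered at $0$ with $|E^*|=|E|$, and let
$$
\delta(E)=\frac{P(E)}{P(E^*)}-1,\qquad \delta_s(E)=\frac{P_s(E)}{P_s(E^*)}-1 .
$$
Both deficits are positive unless $E$ is a ball (see \cite{FS} for $\delta_s$), and
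\begin{equation}\label{eq:def}
\F_{s,\alpha}(E)-\F_{s,\alpha}(E^*)=P(E^*)\big(\delta(E)-\beta\,\delta_s(E)\big).
\end{equation}
Finding $\gamma_1^*$ therefore amounts to finding the best constant in $\delta_s\leq C\delta$. Di Castro, Novaga, Ruffini and Valdinoci \cite{DNRV} proved that such a constant exists. The best value known to us comes from the solution of a problem of Maz'ya by Frank, Ivanisvili, Lin, Yang, Yang, Yuan and Zhang \cite[Theorem 1.2]{F} (see also \cite{BM}). Their explicit constant $c_{n,s}\in(s,1)$ gives
$$\gamma_1^*/\bar\gamma\geq c_{n,s}^{-1}=1+O(n^{-s/2}).$$
We use their slicing inequality in Section \ref{sec:all}. Their bound, like that of \cite{DNRV}, concerns only $P_s$ and does not describe minimizers other than the ball.

\section{Main results}
Our first result removes the restriction $n\leq7$ and the monotonicity of $K$ from \cite[Theorem 2.2]{MW}.

\begin{theorem}\label{thm:all}
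There is an absolute constant $C_0$ such that the following holds with $\eta_n=C_0n^{-1/3}\log n$. Let $n\geq2$, $s\in(0,1)$, and let $K$ be a radial measurable kernel satisfying \eqref{eq:K}. If $(1+\eta_n)\beta<1$, then the ball is the unique minimizer of \eqref{eq:min}, up to translation.
\end{theorem}

For $P_K=P_s$ this is weaker than \cite{F}. Its proof, however, gives an estimate at each interaction distance separately, and this is what we need in order to go further.

The relevant competitors are the \emph{shells}, that is, the dilates and translates of $S_a=B_1\setminus B_a$ with $0<a<1$. With $F(z)={}_2F_1\big(\frac{n+s}2,\frac s2;\frac n2+1;z\big)$, we have (see Section \ref{sec:shell})
\begin{equation}\label{eq:shell}
1+\delta(S_a)=\frac{1+a^{n-1}}{(1-a^n)^{\frac{n-1}{n}}},\qquad
1+\delta_s(S_a)=\frac{1+a^{n-s}-2a^nF(a^2)/F(1)}{(1-a^n)^{\frac{n-s}{n}}}.
\end{equation}
We define
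\begin{equation}\label{eq:bsh}
\bsh=\min_{0<a<1}\frac{\delta(S_a)}{\delta_s(S_a)},
\end{equation}
and call a shell \emph{critical} if it realizes this minimum.

\begin{proposition}\label{prop:asy}
The minimum in \eqref{eq:bsh} is attained. Set
$$\eps_n=n^{-\frac{s}{2+s}},\qquad x_s=\Big(\frac{s\,\Gamma(1-s/2)}{\Gamma(2-s)}\Big)^{\frac2{2+s}}.$$
As $n\to\infty$ with $s$ fixed, critical shells satisfy $a=1-(x_s+o(1))\eps_n$, and
$$
\bsh=1+\Big(\frac{(1-s)(2+s)}{2s}\,x_s+o(1)\Big)\eps_n .
$$
\end{proposition}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
For every $s\in(0,1)$ there is $n_0(s)$ such that the following holds for $n\geq n_0(s)$ and $K(x)=|x|^{-n-s}$.
\begin{itemize}
\item[(i)] If $\beta<\bsh$, the ball is the unique minimizer of \eqref{eq:min}, up to translation.
\item[(ii)] If $\beta=\bsh$, the minimizers are the balls and the critical shells of volume $m$.
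\item[(iii)] If $\bsh<\beta\leq1+\frac1{\log n}$, minimizers exist and all of them are shells.
\end{itemize}
In particular $\gamma_1^*=\bsh\,\bar\gamma$.
\end{theorem}

Since $m$ is proportional to $\beta^{n/(1-s)}$, small changes of $\beta$ are large changes of mass. The critical mass exceeds the lower bound of \cite{F} by a factor of at least $\exp(c(s)n^{2/(2+s)})$. The endpoints of the range in (iii) correspond to masses whose ratio is larger than $e^{n/\log n}$. By \eqref{eq:def}, part (ii) can be restated as follows.

\begin{corollary}
If $n\geq n_0(s)$, every set of finite perimeter with $0<|E|<\infty$ satisfies $\delta_s(E)\leq\bsh^{-1}\delta(E)$. Equality holds exactly for balls and critical shells.
\end{corollary}

We now return to general kernels. Let $\bop=\bop(n,s)$ be the infimum of those $\beta$ for which there are a radial non-increasing $K$ satisfying \eqref{eq:K} and a shell $S$ of volume $m$ with $\J_\alpha(S)\leq\J_\alpha(S^*)$. By definition, no threshold larger than $\bop$ can guarantee, for all such kernels, that the ball is the unique minimizer.

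\begin{theorem}\label{thm:K}
Let $s\in(0,1)$ and $n\geq n_0(s)$. If $\beta<\bop$, then for every radial non-increasing $K$ satisfying \eqref{eq:K} the ball is the unique minimizer of \eqref{eq:min}, up to translation. Moreover,
$$\big(1-e^{-n^{1/3}}\big)\bsh\leq\bop\leq\bsh .$$
\end{theorem}

We do not estimate $n_0(s)$, and the method does not give the exact threshold in low dimension. It also does not decide the alternative raised in \cite{MW}, between splitting and fingering, as $m\to\infty$.

\medskip
\noindent{\bf Notation:} Sets are identified up to null sets, $\omega_n=|B_1|$, and $\langle\cdot\rangle$ is the average over $u\in\mathbb S^{n-1}$. We write $A\asymp B$ if $cB\leq A\leq CB$. The constants $c,C>0$ are absolute in Section \ref{sec:all} and in the appendix, and depend only on $s$ elsewhere. Polar coordinates give
\begin{equation}\label{eq:Phi}
P_K(E)=2n\omega_n\int_0^\infty\Phi_E(r)K(r)r^{n-1}dr,\qquad \Phi_E(r):=\big\langle|E\setminus(E+ru)|\big\rangle .
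\end{equation}
For a ball $B$ centered at $0$ we have $\Phi_B(r)=|B\cap\{|x_1|<r/2\}|$.

\medskip
\noindent{\bf Outline of the rest of the paper:} Section \ref{sec:all} proves Theorem \ref{thm:all}. In Section \ref{sec:cut} we decompose a set of low energy into an outer body and an exponentially small cavity. Section \ref{sec:shell} contains the computations for shells. Theorems \ref{thm:main} and \ref{thm:K} are proved in Sections \ref{sec:main} and \ref{sec:K}. The appendix proves a quantitative isoperimetric inequality whose constant is polynomial in $n$.

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}
The theorem is a consequence of the following estimate. For $n=3$, a sharp bound on $\Phi_E(r)$ in terms of $P(E)$ is obtained by another method in \cite[Lemma 2.5]{DL}.

\begin{proposition}\label{prop:Phi}
For every set of finite perimeter $E\subset\R^n$ with $0<|E|<\infty$ and every $r>0$,
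$$\Phi_E(r)-\Phi_{E^*}(r)\leq(1+\eta_n)\,\delta(E)\,\Phi_{E^*}(r).$$
\end{proposition}

Indeed, together with \eqref{eq:K} and \eqref{eq:Phi} it gives
$$\J_\alpha(E)-\J_\alpha(E^*)\geq P(E^*)\,\delta(E)\big(1-(1+\eta_n)\beta\big),$$
which proves Theorem \ref{thm:all}.

To prove the proposition we use two known results. The first is \cite[Propositions 2.3 and 2.6]{F}, together with formulas (2.16), (2.22) and (2.23) of that paper.

\begin{lemma}[\cite{F}]\label{lem:slice}
Let $E$ be a bounded open set with polyhedral boundary and $|E|=\omega_n$. For almost every $u$ there is a bounded, non-increasing, right-continuous, compactly supported function $N_u\geq0$ on $[0,\infty)$ with the following properties. Set $\Psi_u(t)=\int_0^tN_u$ and $\Sigma_u(t)=(n-1)\int_0^tN_u^{\frac{n-2}{n-1}}$, with $0^0=0$. Then
$$
N_u(0)=\frac1{2\omega_{n-1}}\int_{\partial E}|\nu\cdot u|\,d\Hm,\qquad \Psi_u(\infty)=M:=\frac{\omega_n}{2\omega_{n-1}},
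$$
and for all $\lambda,\tau>0$ we have $|E\setminus(E+2\tau u)|\leq2\omega_{n-1}\Psi_u(\tau)$ and
\begin{equation}\label{eq:slice}
\lambda\Sigma_u(\tau)+N_u(\tau)\leq\frac1{2\omega_{n-1}}\int_{\partial E}\max\Big\{\lambda\sqrt{1-(\nu\cdot u)^2},\,|\nu\cdot u|\Big\}\,d\Hm .
\end{equation}
\end{lemma}

The second is Petty's projection inequality, as extended to non-convex sets in \cite{Zh,Wa}. In the notation above it reads
\begin{equation}\label{eq:Petty}
\langle N_u(0)^{-n}\rangle\leq1 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:Phi}]
By scaling and polyhedral approximation \cite[Chapter 13]{Ma}, we may take $E$ as in Lemma \ref{lem:slice}. For $r\geq2$ we have $\Phi_E(r)\leq\omega_n=\Phi_{B_1}(r)$, so we fix $r=2t$ with $0<t<1$. Let $\delta=\delta(E)$, $p=1+\delta$, $\varrho(\zeta)=\sqrt{1-\zeta^2}$ and $N=\varrho^{n-1}$. Define $\Psi,\Sigma$ from $N$ as $\Psi_u,\Sigma_u$ were defined from $N_u$. Since $\Phi_{B_1}(2t)=2\omega_{n-1}\Psi(t)$, it is enough to show that
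\begin{equation}\label{eq:goal}
\langle\theta_u\rangle\leq p+\eta_n\delta,\qquad\text{where }\theta_u=\Psi_u(t)/\Psi(t).
\end{equation}
Set $y=N(t)$, $Z=\Psi(t)-ty$ and $\Xi=M/\Psi(t)\geq1$. We have $M\asymp n^{-1/2}$, $\Psi(t)\asymp\min\{t,M\}$ and $Z\leq(1-y)\Psi(t)\leq\min\{1,nt^2\}\Psi(t)$. Hence
\begin{equation}\label{eq:crude}
Z\leq C\,\Xi^{-2}\Psi(t),\qquad\theta_u\leq\Xi,\qquad\theta_u\leq C\max\{1,N_u(0)\}.
\end{equation}

Let $h_u(\zeta)$ be the right hand side of \eqref{eq:slice} with $\lambda=\zeta/\varrho(\zeta)$. The maximum is given by its first entry exactly when $|\nu\cdot u|\leq\zeta$. Integrating in $u$ or in $\zeta$, we find
$$
\langle h_u(\zeta)\rangle=p\Big(\frac{\zeta}{\varrho(\zeta)}\Sigma(\zeta)+N(\zeta)\Big),\qquad\int_0^1h_u=\frac{P(E)}{2\omega_{n-1}}=nMp .
$$
On $(0,t)$ we introduce the weights $b=1+(n-2)y/N$ and $A=\varrho\,(1-y/N)$. They satisfy $A'=-b\,\zeta/\varrho$ and $A(t)=0$. For any increasing function $\tau(\zeta)>0$, \eqref{eq:slice} gives
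\begin{equation}\label{eq:Q}
Q_u:=\int_0^tb\,h_u\geq\int_0^t\big[-A'\,\Sigma_u(\tau)+b\,N_u(\tau)\big]d\zeta ,
\end{equation}
while an integration by parts yields
\begin{equation}\label{eq:Qav}
\langle Q_u\rangle=p\big((n-1)\Psi(t)+Z\big).
\end{equation}
We use two choices of $\tau$. The first is efficient for large $\Xi$ and the second for small $\Xi$.

\medskip
\noindent{\bf Step 1: Matching volumes.} Given $\theta>0$ with $\theta\Psi(t)\leq M$, define $\tau$ on $(0,t)$ by $\Psi_u(\tau(\zeta))=\theta\Psi(\zeta)$. It is locally Lipschitz, with derivative $w=\theta N/N_u(\tau)$. Integrating by parts in \eqref{eq:Q}, we get
\begin{equation}\label{eq:Kn}
Q_u\geq\theta\int_0^t(N-y)\Big[(n-1)\Big(\frac w\theta\Big)^{\frac1{n-1}}+\frac1w\Big]d\zeta+(n-1)\theta y\int_0^t\frac{d\zeta}{w}.
\end{equation}
Take $\theta=\theta_u$. Then $\int_0^tw\leq t$, so $\int_0^tw^{-1}\geq t$. By the arithmetic-geometric mean inequality, the bracket is at least $n\theta^{-1/n}\geq n-\log\theta$. Therefore
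\begin{equation}\label{eq:Kn2}
Q_u\geq(n-1)\Psi(t)\theta_u+Z-Z\,(\theta_u\log\theta_u-\theta_u+1).
\end{equation}

\medskip
\noindent{\bf Step 2: A bound in each direction.} We claim that
\begin{equation}\label{eq:fluct}
(\theta_u-1)^2\leq Cn\delta\,\Xi\,\max\{1,\theta_u\}.
\end{equation}
The derivation of \eqref{eq:Kn} is also valid with $(t,y,\theta)$ replaced by $(1,0,1)$, and in this step $\tau,w$ refer to that choice. As $(n-1)w^{1/(n-1)}\geq n-1+\log w$, we obtain
\begin{equation}\label{eq:Br}
\int_0^1N\Big(\log w+\frac1w-1\Big)d\zeta\leq nM\delta .
\end{equation}
We also regard $w$ as a function of $z=\tau(\zeta)$, and note that $N\,d\zeta=N_u\,dz$. Let $e=\Psi_u-\Psi$. Where $N_u(z)>0$, the sign of $e(z)$ is that of $\zeta-z$, and $N(\zeta)=wN_u(z)$. Where $N_u=0$, we have $e\geq0$ and $e'\leq0$. Since $N$ is decreasing, it follows that
$$
e(t)_+\leq\int_0^tN_u\,(1-w)_+\,dz,\qquad e(t)_-\leq\int_0^tN_u\,(w-1)_+\,dz .
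$$
For $w\leq4$ we have $(w-1)^2\leq C(\log w+w^{-1}-1)$. So if $e(t)\geq0$, or if $w\leq4$ for $z<t$, then \eqref{eq:Br} and the Cauchy--Schwarz inequality give $e(t)^2\leq CnM\delta\,\Psi_u(t)$.

Otherwise $e(t)<0$ and $w(\zeta_0)>4$ for some $\zeta_0$ with $\tau(\zeta_0)<t$. Define $\zeta_1$ by $N(\zeta_1)=N(\zeta_0)/2$. As $N_u$ is non-increasing, $w\geq2$ on $(\zeta_0,\zeta_1)$. As $N$ is log-concave, $\int_{\zeta_1}^1N\leq\frac12\int_{\zeta_0}^1N$. Thus \eqref{eq:Br} gives
$$|e(t)|\leq M-\Psi_u(\tau(\zeta_0))=\int_{\zeta_0}^1N\leq CnM\delta,$$
and so $e(t)^2\leq CnM\delta\,\Psi(t)$. This proves \eqref{eq:fluct}.

For every $\theta>0$ we have $\theta\log\theta-\theta+1\leq(1+\log_+\theta)(\theta-1)^2/\max\{1,\theta\}$. Averaging \eqref{eq:Kn2} and using \eqref{eq:crude}, \eqref{eq:Qav} and \eqref{eq:fluct}, we conclude that
\begin{equation}\label{eq:first}
\langle\theta_u\rangle\leq p+C\delta\,\Xi^{-1}(1+\log\Xi).
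\end{equation}

\medskip
\noindent{\bf Step 3: Matching levels.} Write $q=N_u(0)$ and $\rho=q^{1/(n-1)}$, so that $\langle q\rangle=p$. Let $\tau(\zeta)$ be the length of the interval $\{N_u\geq qN(\zeta)\}$. Inequality \eqref{eq:slice} remains true with the left limit of $N_u$ at $\tau(\zeta)$, which is at least $qN(\zeta)$. Hence \eqref{eq:Q} and Tonelli's theorem give
\begin{align*}
Q_u&\geq\frac{n-1}{\rho}\int_0^\infty(N_u-qy)_+\,dz+q\int_0^tbN\\
&\geq\frac{n-1}{\rho}\big(\Psi_u(t)-tqy\big)+q\big(\Psi(t)+(n-2)ty\big).
\end{align*}
By Jensen's inequality, $\langle q/\rho\rangle\leq p$. So \eqref{eq:Qav} implies $\langle\theta_u/\rho\rangle\leq p$. Since $1-\rho^{-1}\leq\frac{q-1}{n-1}$, we deduce
\begin{equation}\label{eq:cov}
\langle\theta_u\rangle\leq p+\frac{\delta}{n-1}+\big\langle(1-\rho^{-1})(\theta_u-1)\big\rangle .
\end{equation}
By \eqref{eq:Petty} we have $\langle q^{-2}\rangle\leq1$. Hence the function
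$$G=q-1+\frac{q^{-2}-1}{2}=\frac{(q-1)^2(2q+1)}{2q^2}$$
satisfies $\langle G\rangle\leq\delta$. Where $q\leq2$, we have $|1-\rho^{-1}|\leq C\sqrt G/n$, and $|\theta_u-1|\leq C\sqrt{n\delta\,\Xi}$ by \eqref{eq:crude} and \eqref{eq:fluct}. Where $q>2$, we have $G\geq q/4$, and \eqref{eq:crude} gives
$$(1-\rho^{-1})(\theta_u-1)\leq\frac{C\log q}{n}\sqrt{q\,\Xi}\leq\frac{C\sqrt\Xi}{n}\,G .$$
Thus \eqref{eq:cov} yields $\langle\theta_u\rangle\leq p+C\delta\sqrt{\Xi/n}$. We use this bound if $\Xi\leq n^{1/3}$ and \eqref{eq:first} otherwise. This proves \eqref{eq:goal}.
\end{proof}

\section{The structure of sets with low energy}\label{sec:cut}
From now on $s$ is fixed and $n$ is large, depending only on $s$. We denote by $\kappa_n$ any positive sequence that is $O(n^{-k})$ for every $k$. It depends only on $s$ and may change from line to line.

A dilation preserves $\beta$ and the class \eqref{eq:K}, so we may assume that $\alpha s(1-s)P_s(B_1)=P(B_1)$. Then $\beta=R^{1-s}$, where $R$ is the radius of $E^*$. Let
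$$
\phi=\frac{\Phi_{B_1}}{\omega_n},\quad\Lambda=\int_0^\infty\phi(r)\frac{dr}{r^{1+s}},\quad d\mu=\frac{K(r)r^{n-1}dr}{\Lambda}\leq d\mu_s:=\frac{dr}{\Lambda r^{1+s}},\quad r_t=\sqrt{\frac tn}.
$$
We have $\phi(r)\asymp\min\{1,r\sqrt n\}$ and $1-\phi(r)\leq2e^{-nr^2/8}$. Consequently $\Lambda\asymp n^{s/2}$ and
\begin{equation}\label{eq:mu}
\mu_s([r_t,\infty))\asymp\mu_s([r_t,r_{4t}])\asymp t^{-s/2},\qquad\mu_s([1/n,\infty))\leq Cn .
\end{equation}
Let $\sigma_r(x,A)$ be the proportion of the sphere $\partial B_r(x)$ that lies in $A$, and set
$$U_A(x)=\int\sigma_r(x,A)\,d\mu(r),\qquad I(A,A')=\int_AU_{A'}.$$
The form $I$ is symmetric, and we extend it bilinearly to differences of characteristic functions. With this notation,
$$
\E(E):=\frac{\J_\alpha(E)}n=\frac{P(E)}n-\int\Phi_E\,d\mu=\frac{P(E)}{n}-I(E,E^c).
$$
For a ball $B=B_R(x_0)$ with $|B|=|E|$ we define
\begin{gather*}
B^t=\{x\,;\,|x-x_0|^2<R^2-t/n\},\qquad d_B(x)=\min\big\{1,\,n\big||x-x_0|^2-R^2\big|\big\},\\
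\D(E)=|E|\,\delta(E),\qquad\M(E,B)=\int_{E\triangle B}d_B .
\end{gather*}
The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:FJ}
If $R\leq2$, there is a ball $B$ with $|B|=|E|$ and $\M(E,B)\leq Cn^3\D(E)$.
\end{lemma}

Fix $c_0=c_0(s)>0$ such that $\int_{r_t}^\infty\phi\,d\mu_s\geq2c_0t^{-s/2}$ for $t\geq1$, and set $L=\log^2n$. For $L\leq T\leq n$ we consider the condition
\begin{equation}\label{eq:H}
1\leq(1+\eta_n)R^{1-s}\leq1+c_0T^{-s/2}.
\end{equation}
It implies $R=1+o(1)$. By Theorem \ref{thm:all}, its first inequality holds whenever $E$ is not a ball and $\E(E)\leq\E(E^*)$.

\begin{lemma}\label{lem:apriori}
If \eqref{eq:H} holds, then
\begin{align}
\E(E)-\E(E^*)&\geq cT^{-s/2}\D(E)-\int_{Rr_T}^\infty(\Phi_E-\Phi_{E^*})\,d\mu\label{eq:ap1}\\
&\geq cT^{-s/2}\D(E)-Ce^{-T/8}|E| .\label{eq:ap2}
\end{align}
If moreover $\E(E)\leq\E(E^*)$, then $\delta(E)\leq e^{-T/9}$ and, after a translation, $\M(E,E^*)\leq e^{-T/9}|E|$.
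\end{lemma}
\begin{proof}
We have $(P(E)-P(E^*))/n=\D(E)/R$. By Proposition \ref{prop:Phi} and \eqref{eq:H},
$$
\int_0^{Rr_T}(\Phi_E-\Phi_{E^*})\,d\mu\leq(1+\eta_n)R^{-s}\big(1-2c_0T^{-s/2}\big)\D(E)\leq\big(1-c_0T^{-s/2}\big)\frac{\D(E)}R .
$$
This gives \eqref{eq:ap1}. Then \eqref{eq:ap2} follows from $\Phi_E(r)-\Phi_{E^*}(r)\leq|E|(1-\phi(r/R))$. The last assertion follows from \eqref{eq:ap2} and Lemma \ref{lem:FJ}, since $T\geq\log^2n$.
\end{proof}

We will need to know that a sphere of large enough radius, centered near or outside a ball, hardly meets that ball. Let $\psi(\xi)$ be the proportion of $\mathbb S^{n-1}$ on which $u_1>\xi$. Then
\begin{equation}\label{eq:cap}
\sigma_r(x,B_\rho)=\psi(\xi),\qquad\xi=\frac{r^2+|x|^2-\rho^2}{2r|x|}.
\end{equation}
We have $|\psi'(\xi)|\leq C\sqrt n\,e^{-n\xi^2/4}$ for all $\xi$, and $\psi(\xi)\leq e^{-n\xi^2/2}$ for $\xi\geq0$.

\begin{lemma}\label{lem:cap}
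Let $|x|\geq1/2$ and $\rho\leq2$, and assume one of the following:
\begin{itemize}
\item[(a)] $r\geq r_{50L}$ and $|x|^2\geq\rho^2-10L/n$;
\item[(b)] $|x|^2\geq\rho^2+L/(2n)$.
\end{itemize}
Then $\sigma_r(x,B_\rho)$ and its derivatives with respect to $|x|^2$ and $\rho^2$ are bounded in absolute value by $\kappa_n$. In case (b) the same holds for $U_{B_\rho}(x)$.
\end{lemma}
\begin{proof}
If $|x|>\rho$, then $\xi\geq\sqrt{1-\rho^2/|x|^2}$. In case (a) with $|x|\leq3$, we have $\xi\geq2r/15$. So in all cases $\xi\geq c\sqrt{L/n}$. The quantities in question vanish unless $\xi\leq1$. In that case $r\geq1/n$, and the derivatives of $\xi$ are at most $Cn$. The lemma now follows from \eqref{eq:cap} and \eqref{eq:mu}.
\end{proof}

For sets without a deep cavity, the error term in \eqref{eq:ap2} can be replaced by a very small multiple of $\M$.

\begin{lemma}\label{lem:shallow}
Let $B$ be a ball whose radius $R$ satisfies \eqref{eq:H} with $T=100L$. If $|\Omega|=|B|$ and $B^{3L}\subset\Omega$, then
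$$\E(\Omega)-\E(B)\geq cL^{-s/2}\D(\Omega)-\kappa_n\M(\Omega,B).$$
\end{lemma}
\begin{proof}
We center $B$ at $0$ and write $d=d_B$. By \eqref{eq:ap1} and \eqref{eq:mu}, it suffices to show that $\Phi_\Omega(r)-\Phi_B(r)\leq\kappa_n\M(\Omega,B)$ for $r\geq r_{50L}$. Let $A_+=\Omega\setminus B$ and $A_-=B\setminus\Omega$. We expand $\Phi_\Omega(r)=|\Omega|-\int_\Omega\sigma_r(x,\Omega)\,dx$ and drop two non-positive terms:
$$
\Phi_\Omega(r)-\Phi_B(r)\leq2\int(\chi_{A_-}-\chi_{A_+})\,\sigma_r(x,B)\,dx+2\int_{A_+}\sigma_r(x,A_-)\,dx .
$$
Since $|A_+|=|A_-|$, we may subtract from $\sigma_r(x,B)$ its value on $\partial B$. By Lemma \ref{lem:cap}(a), the difference is at most $\kappa_nd(x)$ in absolute value outside $B^{3L}$. This bounds the first integral.

For the second, we order each pair of points by the value of $d$ and use symmetry. This shows that it equals
$$
\int_{A_+}\sigma_r\big(x,A_-\cap\{d\leq d(x)\}\big)dx+\int_{A_-}\sigma_r\big(x,A_+\cap\{d<d(x)\}\big)dx .
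$$
If $x\in A_+$ and $d(x)=1$, the integrand is at most $\sigma_r(x,B)\leq\kappa_n$. In all other cases the set involved lies in the annulus $\{y\,;\,n\big||y|^2-R^2\big|\leq d(x)\}$. The derivative bound in Lemma \ref{lem:cap}(a) then shows that the integrand is at most $\kappa_nd(x)$.
\end{proof}

We now separate the cavity from the rest of the set. As in \cite{KM,MW}, we cut along a well chosen sphere. Here the sphere lies just below the boundary of the ball, and it is the complement of $E$ that is cut.

\begin{proposition}\label{prop:cut}
Let $T=T(n,s)\leq n$ satisfy $T/L\to\infty$. Assume \eqref{eq:H} and $\M(E,E^*)\leq e^{-T/9}|E|$. Then there is a ball $D\subset E^*$ centered at $0$ such that the sets
$$\Omega=E\cup D,\qquad H=D\setminus E$$
have the following properties. First, $|H|\leq e^{-T/9}|E|$. Next, every ball $B$ with $|B|=|\Omega|$ and center within $n^{-2}$ of $0$ satisfies $B^{3L}\subset\Omega$, $H\subset B^{L-1}$ and
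\begin{equation}\label{eq:cut}
\begin{aligned}
\E(E)\geq{}&\E(B)+\E(H)+2I(H,\Omega^c)\\
&+cL^{-s/2}\D(\Omega)-n^{-9}\M(\Omega,B)-CL^{-1/2}|H\setminus B^{4L}| .
\end{aligned}
\end{equation}
Finally, one such ball satisfies $\M(\Omega,B)\leq Cn^3\D(\Omega)$.
\end{proposition}
\begin{proof}
Let $D_t=(E^*)^t$ and $h(t)=|D_t\setminus E|$, so that $h(L)\leq\M(E,E^*)$. The function
$$y(t)=h(t)-h(3L)+n^{-10}\big(h(L)-h(t)\big)$$
is Lipschitz and non-increasing on $[L,2L]$, and $y(2L)\geq n^{-10}y(L)$. Hence $-y'\leq10L^{-1}(\log n)\,y$ on a subset of $(L,2L)$ of positive measure. On this subset, $-h'\leq20L^{-1/2}y$.

For almost every $t$ we have $\Hm(\partial D_t\setminus E)\leq-Cnh'(t)$ and
$$P(E\cup D_t)+P(D_t\setminus E)=P(E)+2\Hm(\partial D_t\setminus E).$$
We choose $t$ with these three properties and set $D=D_t$. Since
$$I(E,E^c)=I(\Omega,\Omega^c)+I(H,H^c)-2I(H,\Omega^c),$$
we obtain
$$
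\E(E)\geq\E(\Omega)+\E(H)+2I(H,\Omega^c)-CL^{-1/2}\big(|H\setminus D_{3L}|+n^{-10}|D_L\setminus\Omega|\big).
$$
The radius of $B$ lies between $R$ and $R+\kappa_n$. It therefore satisfies \eqref{eq:H} with $100L$ in place of $T$. Moreover $B^{\tau+1}\subset D_\tau\subset B^{\tau-1}$ for $L\leq\tau\leq3L$. This gives the stated inclusions, as well as $H\setminus D_{3L}\subset H\setminus B^{4L}$ and $|D_L\setminus\Omega|\leq\M(\Omega,B)$. Now \eqref{eq:cut} follows from Lemma \ref{lem:shallow}.

For the last assertion, let $B$ be either $\Omega^*$ or the ball given by Lemma \ref{lem:FJ} for $\Omega$, whichever makes $\M(\Omega,B)$ smaller. We must check that its center $x_0$ is within $n^{-2}$ of $0$. Any ball $B'$ of radius close to $1$ satisfies $|\{d_{B'}<\lambda\}|\leq C\lambda|B'|$ for $\lambda\leq1$. Hence $|A\triangle B'|^2\leq C|B'|\,\M(A,B')$ whenever $|A|=|B'|$. Applied to $E$, this gives
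$$\M(\Omega,B)\leq|\Omega\triangle\Omega^*|\leq\kappa_n|\Omega|.$$
Applied to $\Omega$, it then gives $|B\triangle\Omega^*|\leq\kappa_n|\Omega|$, and so $|x_0|\leq\kappa_n$.
\end{proof}

\section{Proof of Proposition \ref{prop:asy}}\label{sec:shell}
In this section and the next, $K(x)=|x|^{-n-s}$. For $|x|<1$ one has \cite[Theorem 1, with $p=0$]{Dy}
$$\int_{B_1^c}|x-y|^{-n-s}dy=\frac{n\omega_n}{s}\,{}_2F_1\Big(\frac{n+s}2,\frac s2;\frac n2;|x|^2\Big).$$
Integrating the series over $B_a$ gives $I(B_a,B_1^c)/I(B_1,B_1^c)=a^nF(a^2)/F(1)$, and \eqref{eq:shell} follows. The ratio in \eqref{eq:bsh} is continuous and tends to infinity as $a\to0$. It also tends to infinity as $a\to1$, by the interpolation inequality $P_s(E)\leq C(n,s)P(E)^s|E|^{1-s}$ of \cite[Proposition 1.1]{MW}. So the minimum is attained.

By Euler's integral, $F(z)$ is the mean of $(1-zt)^{-s/2}$ when $t$ has the beta distribution with parameters $(\frac{n+s}2,1-\frac s2)$. The mean of $1-t$ is at most $2/n$. Jensen's inequality and Gauss's formula for $F(1)$ give
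$$
\Big(1-z+\frac2n\Big)^{-s/2}\leq F(z)\leq(1-z)^{-s/2},\qquad F(1)\sim\frac{\Gamma(1-s)}{\Gamma(1-s/2)}\Big(\frac n2\Big)^{s/2}.
$$
When $a^n\leq1/n$, expanding \eqref{eq:shell} gives
\begin{equation}\label{eq:exp}
1-\frac{\delta_s(S_a)}{\delta(S_a)}=\frac{1-a^{1-s}+2aF(a^2)/F(1)}{1+a}+O\Big(\frac1n\Big).
\end{equation}
For $a=1-x\eps_n$, with $x$ in a compact subset of $(0,\infty)$, this equals
$$\Big(\frac{1-s}{2}\,x+\frac{\Gamma(1-s/2)}{\Gamma(1-s)}\,x^{-s/2}+o(1)\Big)\eps_n .$$
The leading term is minimal only at $x=x_s$, where its value is $\frac{(1-s)(2+s)}{2s}x_s$. This proves the upper bound for $\bsh$.

Since $\frac s{2+s}<\frac13$, we have $\eta_n=o(\eps_n)$. Also $(n\eps_n)^{-s/2}=\eps_n$. So there is $c_1=c_1(s)\in(0,1)$ such that
\begin{equation}\label{eq:T}
(1+\eta_n)\bsh\leq1+c_0T^{-s/2}\qquad\text{for }T=c_1n\eps_n .
\end{equation}
A critical shell with $\beta=\bsh$ has the same energy as the ball. Lemma \ref{lem:apriori} thus gives $a^n\leq\delta(S_a)\leq e^{-T/9}$, so \eqref{eq:exp} applies to it. The left hand side of \eqref{eq:exp} is at most $C\eps_n$, which forces first $1-a\leq C\eps_n$ and then $1-a\geq c\eps_n$. The expansion above completes the proof. \qed

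\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Let $\mathcal C$ be the class of radial subsets of $B_2$ that have volume $m$ and are bounded by at most $n$ spheres. The main step is the following symmetry result.

\begin{proposition}\label{prop:rad}
Let $\beta\leq1+1/\log n$. If $|E|=m$ and $E$ is not a translate of a set in $\mathcal C$, then $\E(E^\circ)<\E(E)$ for some $E^\circ\in\mathcal C$.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:asy}, $\bsh<1+1/\log n$ for large $n$. The class $\mathcal C$ is compact in $L^1$. On this class $P$ is bounded and lower semicontinuous, and $P_s$ is continuous by the interpolation inequality. So $\E$ attains its minimum on $\mathcal C$. By Proposition \ref{prop:rad}, problem \eqref{eq:min} has a minimizer, and every minimizer is a translate of a set in $\mathcal C$.

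If such a set had several components, moving one of them far enough away would preserve $P$ and increase $P_s$. Hence every minimizer is a ball or a shell. Statements (i)--(iii) now follow from \eqref{eq:def} and \eqref{eq:bsh}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rad}]
We may assume that $\E(E)\leq\E(E^*)$. Take $T=(\log n)^{1+1/s}$. Then $T/L\to\infty$, and \eqref{eq:H} holds because $T^{-s/2}\log n\to\infty$.

\medskip
\noindent{\bf Step 1: Decomposition into layers.} By Lemma \ref{lem:apriori} and Proposition \ref{prop:cut}, we can write $E=H_0=\Omega_0\setminus H_1$. Here \eqref{eq:cut} holds with a ball $\mathsf B_0$ for which
\begin{equation}\label{eq:M0}
\M(\Omega_0,\mathsf B_0)\leq Cn^3\D(\Omega_0).
\end{equation}
We move the origin to the center of $\mathsf B_0$, and keep it there.

Suppose that $H_j$ has been defined for some $j\geq1$. If $H_j$ is null, or if
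\begin{equation}\label{eq:stop}
\E(H_j)\geq\E(H_j^*)-n^{-9}\M(H_j,H_j^*),
\end{equation}
we stop and set $k=j$ and $\Omega_k=H_k$. Otherwise $\E(H_j)<\E(H_j^*)$, so the radius of $H_j^*$ satisfies \eqref{eq:H}. The failure of \eqref{eq:stop}, together with \eqref{eq:ap2}, gives $\M(H_j,H_j^*)\leq e^{-T/9}|H_j|$. Proposition \ref{prop:cut} then yields $H_j=\Omega_j\setminus H_{j+1}$. At each step the volume drops by a factor $e^{-T/9}$, while the radius must stay close to $1$ for the process to continue. Hence it stops with $k<n$.

Let $\mathsf B_j=\Omega_j^*$, let $R_j$ be its radius, and write
$$f_j=\chi_{\Omega_j}-\chi_{\mathsf B_j},\qquad d_j=d_{\mathsf B_j},\qquad\M_j=\int|f_j|\,d_j .$$
Then $\int f_j=0$, and for $0\leq j<k$
\begin{equation}\label{eq:nest}
\mathsf B_j^{3L}\subset\Omega_j,\qquad\Omega_{j+1}\subset\mathsf B_j^{L-1},\qquad\mathsf B_{j+1}\subset\mathsf B_j^{cT}.
\end{equation}
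Define $H_k^\circ=\mathsf B_k$, $H_j^\circ=\mathsf B_j\setminus H_{j+1}^\circ$ and $E^\circ=H_0^\circ\in\mathcal C$. These sets satisfy
$$\E(H_j^\circ)=\E(\mathsf B_j)+\E(H_{j+1}^\circ)+2I(H_{j+1}^\circ,\mathsf B_j^c).$$
Adding \eqref{eq:cut} for all layers and using \eqref{eq:stop}, we get
\begin{equation}\label{eq:sum}
\begin{aligned}
\E(E)-\E(E^\circ)\geq{}&2X+cL^{-s/2}\D(\Omega_0)-n^{-9}\sum_{j=0}^k\M_j\\
&-CL^{-1/2}\sum_{j=1}^k|\Omega_j\setminus\mathsf B_{j-1}^{4L}|,
\end{aligned}
\end{equation}
where $X=\sum_{i<k}\big[I(H_{i+1},\Omega_i^c)-I(H_{i+1}^\circ,\mathsf B_i^c)\big]$.

We have $\chi_{H_{i+1}}-\chi_{H_{i+1}^\circ}=\sum_{j>i}(-1)^{j-i-1}f_j$. Define $A_1=\mathsf B_0^c$ and $A_j=\mathsf B_{j-1}^c\setminus A_{j-1}$, and set $W_j=U_{A_j}$. Then
\begin{equation}\label{eq:X}
X=\sum_{j=1}^k\int f_jW_j-\sum_{i<k}I(H_{i+1}^\circ,f_i)+\sum_{i<j}(-1)^{j-i}I(f_j,f_i).
\end{equation}
We show that the first sum is coercive and that the other two are bounded below by small errors.

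\medskip
\noindent{\bf Step 2: The potential of the outer layers.} Note that $\mathsf B_{j-2}\setminus\mathsf B_{j-1}\subset A_j\subset\mathsf B_{j-1}^c$, with the conventions $\mathsf B_{-1}=\R^n$ and $R_{-1}=\infty$. Since $\Delta|z|^{-n-s}=(n+s)(2+s)|z|^{-n-s-2}$, both $W_j$ and $\Delta W_j$ are radial and subharmonic in $\mathsf B_{j-1}$. They are therefore non-decreasing in $|x|$ there. By \eqref{eq:nest},
$$\Delta W_j\geq\Delta W_j(0)\geq\frac{2n}{\Lambda}\int_{R_{j-1}}^{R_{j-2}}r^{-3-s}dr\geq\frac2n\qquad\text{in }\mathsf B_{j-1}.$$
So $W_j-n^{-2}|x|^2$ is also non-decreasing. If $w_j$ is the value of $W_j$ at radius $R_j$, it follows that $f_j(W_j-w_j)\geq n^{-3}|f_j|d_j$.

Next, let $1/2\leq R\leq2$ and $t=n(R^2-|x|^2)\geq1$. By \eqref{eq:cap}, $\sigma_r(x,B_R^c)$ is at least $1/2$ for $r\geq r_t$, and at most $\exp(-cr_t^2/r^2)$ for $r\leq r_t/2$. Hence $U_{B_R^c}(x)\asymp t^{-s/2}$. For $x\in\Omega_j\setminus\mathsf B_{j-1}^{4L}$, this and \eqref{eq:nest} give
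$$W_j(x)-w_j\geq U_{\mathsf B_{j-1}^c}(x)-U_{\mathsf B_{j-2}^c}(x)-w_j\geq cL^{-s/2}-CT^{-s/2}.$$
Since $T/L\to\infty$ and $\int f_j=0$, the two estimates yield
\begin{equation}\label{eq:lin}
2\int f_jW_j\geq n^{-3}\M_j+cL^{-s/2}|\Omega_j\setminus\mathsf B_{j-1}^{4L}| .
\end{equation}

\medskip
\noindent{\bf Step 3: The remaining interactions.} The function $\chi_{H_{i+1}^\circ}$ is an alternating sum of the $\chi_{\mathsf B_j}$ with $j>i$. By \eqref{eq:nest} and Lemma \ref{lem:cap}(b), outside $\mathsf B_i^{3L}$ its potential differs from its value on $\partial\mathsf B_i$ by at most $\kappa_nd_i$. Thus
$$|I(H_{i+1}^\circ,f_i)|\leq\kappa_n\M_i.$$

In the last sum of \eqref{eq:X}, only the pairs $(x,y)$ with $(-1)^{j-i}f_j(x)f_i(y)<0$ need to be estimated. We claim that they satisfy
\begin{equation}\label{eq:sep}
x\in\mathsf B_i^{L-1},\qquad|y|\geq\tfrac12,\qquad|y|^2\geq|x|^2+\frac{L}{2n}.
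\end{equation}
If $j\geq i+2$, then $x\in\mathsf B_{i+1}$ and $y\notin\mathsf B_i^{3L}$. If $j=i+1$, then $f_j(x)$ and $f_i(y)$ have the same sign. When both are negative, again $x\in\mathsf B_{i+1}$ and $y\notin\mathsf B_i^{3L}$. When both are positive, $x\in\mathsf B_i^{L-1}$ and $y\notin\mathsf B_i$. In each case \eqref{eq:sep} follows from \eqref{eq:nest}.

Let $\lambda=n^{-13}$. For the pairs with $d_i(y)<\lambda d_j(x)$, we integrate first in $y$. We claim that the potential of the thin annulus $\{d_i<\lambda d_j(x)\}$ is at most $Cn^2\lambda d_j(x)$ on $\mathsf B_i^{L-1}$. At points of norm at least $1/2$, this follows from \eqref{eq:cap}, \eqref{eq:mu} and $|\psi'|\leq C\sqrt n$, because only $r\geq1/n$ contributes. At the other points it follows from subharmonicity. So these pairs contribute at most $Cn^2\lambda\M_j$.

For the pairs with $d_j(x)\leq d_i(y)/\lambda$, we integrate first in $x$ and apply Lemma \ref{lem:cap}(b) at the point $y$, which \eqref{eq:sep} allows. If $d_i(y)\geq\lambda$, the integral is at most $\kappa_n\leq\kappa_nd_i(y)/\lambda$. If $d_i(y)<\lambda$, then $|x|^2$ ranges over an interval of length at most $2d_i(y)/(n\lambda)$, and the derivative bound gives the same estimate. So these pairs contribute at most $\kappa_n\M_i$.

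As $k<n$, the last two terms of \eqref{eq:X} are together at least $-n^{-9}\sum_j\M_j$.

\medskip
\noindent{\bf Step 4: Conclusion.} We insert this bound and \eqref{eq:lin} into \eqref{eq:sum}. Because $s<1$, we have $CL^{-1/2}\leq cL^{-s/2}$ for large $n$, so the last sum in \eqref{eq:sum} is absorbed. Using \eqref{eq:M0}, we arrive at
$$\E(E)-\E(E^\circ)\geq n^{-4}\sum_{j=0}^k\M_j .$$
If all the $\M_j$ vanished we would have $E=E^\circ$, which is excluded.
\end{proof}

\section{Proof of Theorem \ref{thm:K}}\label{sec:K}
A general kernel is not subharmonic, so Step 2 above is not available. For $\beta\leq\bsh$, however, the cavity is so small that we can use Riesz's rearrangement inequality instead. The bound $\bop\leq\bsh$ holds by definition. Throughout this section $T=c_1n\eps_n$, as in \eqref{eq:T}.

\begin{lemma}\label{lem:Riesz}
Let $K$ be non-increasing and $\beta\leq\bsh$. If $E$ is not a ball and $\E(E)\leq\E(E^*)$, then there are a shell $S$ with $|S|=|E|$ and a set $H$ with $0<|H|\leq|E|/2$ such that
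$$\E(E)\geq\E(S)+\E(H)-\E(H^*).$$
\end{lemma}
\begin{proof}
Let $J=[r_{100L},r_{400L}]$. If we had $\mu(J)\leq\frac12\mu_s(J)$, then Proposition \ref{prop:Phi} and \eqref{eq:mu} would give
$$\E(E)-\E(E^*)\geq\frac{\D(E)}R\Big(1-(1+\eta_n)\beta\big(1-cL^{-s/2}\big)\Big)>0 .$$
Hence $\mu(J)>\frac12\mu_s(J)$.

Lemma \ref{lem:apriori} and Proposition \ref{prop:cut} provide $\Omega$, $H$ and $B$ with $\M(\Omega,B)\leq Cn^3\D(\Omega)$. We move the origin to the center of $B$. The set $H$ is not null, since otherwise \eqref{eq:cut} would give $\E(E)>\E(E^*)$. The shell $S=B\setminus H^*$ has thickness $g\geq cT/n\geq2r_{400L}$.

Write $K=K_1+K_2$ with $K_1=\min\{K,K(g)\}$, and split $\mu=\mu_1+\mu_2$ and $I=I_1+I_2$ accordingly. The kernel $K_1$ is integrable and non-increasing, and it equals $K$ at distances at least $g$. Riesz's rearrangement inequality gives $I_1(H,\Omega)\leq I_1(H^*,B)$, that is,
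$$I_1(H,\Omega^c)\geq I_1(H^*,B^c)=I(H^*,B^c).$$

The kernel $K_2$ pays for the cut. For $r\in J$ we have $K(g)\leq2^{-n}r^{-n-s}$, and so $\mu_2(J)\asymp L^{-s/2}$. If $x\notin B^{4L}$ and $r\in J$, at least half of $\partial B_r(x)$ lies in $A=B^c\cap\{d_B=1\}$. By symmetry and Lemma \ref{lem:cap}(a),
\begin{align*}
\int_H\sigma_r(x,\Omega^c)\,dx&\geq\frac12|H\setminus B^{4L}|-\int_{\Omega\cap A}\sigma_r(y,B)\,dy\\
&\geq\frac12|H\setminus B^{4L}|-\kappa_n\M(\Omega,B).
\end{align*}
Integrating over $J$ with respect to $\mu_2$, we obtain
$$I(H,\Omega^c)\geq I(H^*,B^c)+cL^{-s/2}|H\setminus B^{4L}|-\kappa_n\M(\Omega,B).$$
Now \eqref{eq:cut} gives $\E(E)\geq\E(B)+\E(H)+2I(H^*,B^c)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Let $\beta<\bop$, and suppose that $E$ is not a ball and $\E(E)\leq\E(E^*)$. By the definition of $\bop$, the shell in Lemma \ref{lem:Riesz} satisfies $\E(S)>\E(E^*)$. Hence $\E(H)<\E(H^*)$, so $H$ has the same properties as $E$ and at most half its volume. Repeating the argument contradicts Theorem \ref{thm:all}.

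It remains to bound $\bop$ from below. Let $\beta\leq\bsh$, and let $S=B\setminus H$ be a shell centered at $0$ with $\E(S)\leq\E(S^*)$ for some kernel $K$. By Lemma \ref{lem:apriori}, $\delta(S)\leq e^{-T/9}$. By \eqref{eq:shell}, it follows that $|H|\leq2\D(S)$ and that $S$ has thickness $g\geq c\eps_n$.

For $r\leq g$ we have $\Phi_S(r)=\Phi_B(r)+\Phi_H(r)\geq\Phi_{S^*}(r)$. For $r>g$, the inclusion $S\subset B$ and \eqref{eq:cap} give
$$\Phi_S(r)-\Phi_{S^*}(r)\geq-2\int_{B\setminus S^*}\sigma_r(x,B)\,dx\geq-2|H|e^{-cng^2}.$$
Since $\mu\leq\mu_s$, we obtain
\begin{align*}
\frac{\D(S)}{R}\leq\int(\Phi_S-\Phi_{S^*})\,d\mu
&\leq\int(\Phi_S-\Phi_{S^*})\,d\mu_s+Ce^{-cng^2}\D(S)\\
&\leq\Big(\frac{R^{-s}}{\bsh}+Ce^{-cng^2}\Big)\D(S).
\end{align*}
Finally $ng^2\geq cn^{\frac{2-s}{2+s}}$ and $\frac{2-s}{2+s}>\frac13$. Hence $\beta=R^{1-s}\geq(1-e^{-n^{1/3}})\bsh$ for large $n$.
\end{proof}

\appendix
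\section{Proof of Lemma \ref{lem:FJ}}\label{app}
With an unspecified dimensional constant, the lemma follows from the strong quantitative isoperimetric inequality of Fusco and Julin \cite{FJ}. To get a polynomial constant we adapt the mass transport argument of Figalli, Maggi and Pratelli \cite{FMP}.

We first let $E$ be smooth, open and bounded, with $|E|=\omega_n$ and $\delta=\delta(E)$. We show that, for some $x_0$,
\begin{equation}\label{eq:FJ}
\int_{E\triangle B_1(x_0)}\Big|1-\frac1{|x-x_0|}\Big|\,dx\leq Cn^2\omega_n\delta .
\end{equation}
Let $Y:E\to B_1$ be the Brenier map. It is smooth in $E$ by \cite{Ca}, and it is the gradient of a Lipschitz convex function on $\R^n$, so $Y\in W^{1,1}(E)$. The eigenvalues $\lambda_i>0$ of $DY$ have product $1$, and so $\operatorname{div}Y-n=\sum_i(\lambda_i-1-\log\lambda_i)$. Let $\ell$ be the operator norm of $DY-\mathrm{Id}$. The divergence theorem gives
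\begin{equation}\label{eq:Gr}
\int_{\partial E}(1-Y\cdot\nu)\,d\Hm+c\int_E\min\{\ell,\ell^2\}\leq n\omega_n\delta .
\end{equation}

Consider $A\subset E$ with $|A|=v\omega_n$ and $v\leq1/2$. Write $P(A;E)=n\omega_na$ and $P(A;\partial E)=n\omega_nb$. The isoperimetric inequality, applied to $A$ and to $E\setminus A$, gives
$$a+b\geq2^{1/n}v,\qquad 1+\delta+a-b\geq1-v.$$
Hence $v+b\leq Cn(a+\delta)$. By the coarea formula, every $g\in W^{1,1}(E)$ with $0\leq g\leq1$ that vanishes on at least half of $E$ therefore satisfies
\begin{equation}\label{eq:tr}
\int_Eg+\frac1n\int_{\partial E}g\,d\Hm\leq C\int_E|\nabla g|+Cn\omega_n\delta .
\end{equation}

Choose $x_0$ so that each component of $f(x)=x-x_0-Y(x)$ has median $0$ in $E$. We apply \eqref{eq:tr} to the $2n$ functions $g=\min\{1,(f_i)_\pm^2\}$. Since $|\nabla g|\leq2\ell\sqrt g$ and $g\leq1$, we have $C|\nabla g|\leq g+C'\min\{\ell,\ell^2\}$. Summing and using \eqref{eq:Gr}, we find
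$$\int_{\partial E}\min\{1,|f|^2\}\,d\Hm\leq Cn^3\omega_n\delta.$$
Let $e=(x-x_0)/|x-x_0|$. On $\partial E$ we have $|\nu-e|\leq2|\nu-Y|+2|f|$ and $|\nu-Y|^2\leq2(1-Y\cdot\nu)$. Hence $\int_{\partial E}(1-\nu\cdot e)\,d\Hm\leq Cn^3\omega_n\delta$. On the other hand, $\operatorname{div}e=(n-1)/|x-x_0|$, so
$$\int_{\partial E}(1-\nu\cdot e)\,d\Hm=n\omega_n\delta+(n-1)\int_{E\triangle B_1(x_0)}\Big|1-\frac1{|x-x_0|}\Big|\,dx .$$
This proves \eqref{eq:FJ}.

For $B=B_R(x_0)$ with $R\leq2$ we have $d_B(x)\leq Cn\big|1-R/|x-x_0|\big|$, so the lemma for smooth bounded sets follows by scaling. A general set is a limit, in $L^1$ and in perimeter, of smooth bounded sets of the same volume \cite[Chapter 13]{Ma}. If the corresponding centers have a bounded subsequence, we pass to the limit along it. Otherwise the corresponding values of $\M$ tend to $|E|+\int_Bd_B$, which is an upper bound for $\M(E,B)$ whatever the center of $B$. \qed

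\end{document}
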